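\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informal}{Theorem}
\newcommand{\EE}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\ls}{\ell_Q^\star}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}

\title{Second-Order Optimality of Portfolio-Based E-Processes\\ over All Levels and Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequential tests of the hypothesis that $d$ given statistics are $e$-values. Waudby-Smith, Sandoval and Jordan showed that, for a fixed alternative $Q$ satisfying a moment condition, portfolios with sublinear regret reject after $(1+o(1))\log(1/\alpha)/\ls$ observations on average, where $\ls$ is the optimal growth rate. We construct a single test supermartingale with nonasymptotic guarantees at every level, in every dimension and under every alternative. Not knowing $Q$ costs it one iterated logarithm of $1/\ls$, whatever the dimension, and a second-order term proportional to the dimension of the face containing the log-optimal portfolio. The coefficient of that term is optimal under the sole assumption $\ls<\infty$. Finally, an integral test determines the attainable worst-case values of $\ls\EE_Q[\tau]$, up to an additive $O(d)$ and a factor $1-\alpha$, and a randomized test attains that factor as well.
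\end{abstract}

\section{Introduction}

Let $\bE_n=(E_n^{(0)},\dots,E_n^{(d)})$, $n\ge1$, be i.i.d.\ vectors in $[0,\infty)^{d+1}$ with $E_n^{(0)}=1$. The null hypothesis is
\[
\Pc:=\{P:\EE_P[E_1^{(j)}]\le1\text{ for all }j\},
\]
and the alternative $\Qc$ is its complement. A sequential test is a stopping time $\tau$, possibly randomized. It is \emph{$\alpha$-correct} if $P(\tau<\infty)\le\alpha$ for all $P\in\Pc$. A predictable sequence of portfolios $\lambda_n$ in the simplex $\triangle_d$ yields a test supermartingale and, by Ville's inequality, an $\alpha$-correct test:
\begin{equation}\label{eq:portfolio}
W_n=\prod_{i=1}^n\lambda_i^\top\bE_i,\qquad \tau_\alpha:=\inf\{n:W_n\ge1/\alpha\}.
\end{equation}

Write $b:=\log(1/\alpha)$ and $\ls:=\max_\lambda\EE_Q[\log\lambda^\top\bE_1]$. Waudby-Smith, Sandoval and Jordan \cite{WSJ} proved that every $\alpha$-correct test has $\ls\EE_Q[\tau]\ge b$. They also proved that sublinear portfolio regret gives $n^{-1}\log W_n\to\ls$ almost surely and, under a $(2+\delta)$th moment condition, $\ls\EE_Q[\tau_\alpha]=(1+o(1))b$ as $\alpha\to0$.

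These limits hide the cost of not knowing $Q$, which near the null can exceed $b$ itself. We ask what that cost is when $\alpha$, $Q$ and $d$ are all arbitrary. In the summary below, $s_Q\le d$ is the dimension of the smallest face of $\triangle_d$ containing a log-optimal portfolio. The overshoot constant $\kappa_Q$ is at most $2+\log M$ when the $e$-values are bounded by $M$. We also put $G_Q:=\log(3+\lceil\log_2^+(1/\ls)\rceil)$, which equals $\log\log(1/\ls)+O(1)$ near the null. Throughout, $C$ denotes an absolute constant that may change from line to line.

\begin{informal}[Informal summary]
There is one process $W$ of the form \eqref{eq:portfolio} such that, for all $n$, all $\alpha$ and all $Q\in\Qc$ with $\ls<\infty$:
\begin{enumerate}
\item[(i)] $\EE_Q[\log W_n]\ge n\ls-G_Q-2\log G_Q-\frac{s_Q}2\log(1+n\ls/d)-Cd$.
\item[(ii)] The rejection time satisfies
\[
\ls\,\EE_Q[\tau_\alpha]\le b+G_Q+2\log G_Q+\frac{s_Q}2\log\Bigl(1+\frac{b+G_Q}d\Bigr)+C(d+\kappa_Q).
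\]
A version of this bound holds without any assumption on $Q$.
\item[(iii)] As $\alpha\to0$, $\EE_Q[\tau_\alpha]$ exceeds the time of the best test that knows $Q$ by at most $(s_Q/2+o(1))(\log b)/\ls$. No test improves the coefficient $s_Q/2$, except on a negligible set of alternatives.
\item[(iv)] Consider alternatives with bounded $\kappa_Q$, and let $\alpha\le1/2$. Up to an additive $O(d)$ and a factor $1-\alpha$, nondecreasing bounds $\ls\EE_Q[\tau]\le r_k$ can hold simultaneously on the classes $\{\ls\ge2^{-k}\}$ if and only if
\[
\sum_ke^{-r_k}(1+r_k/d)^{d/2}\le\alpha .
\]
\end{enumerate}
\end{informal}

The closest earlier result is due to Orabona \cite{Orabona}. For one bounded scalar payoff he obtains $\ls\EE_Q[\tau_\alpha]\sim b+\log\log(1/\beta_Q)$ uniformly in $Q$ as $\alpha\to0$, where $\beta_Q$ is the size of the optimal bet. He also proves a matching first-order minimax bound. We allow any number of unbounded $e$-values, and in both the upper and the minimax lower bound we replace the factor $1+o(1)$ by an additive remainder. Corollary~\ref{cor:mean} gives the upper bound in terms of $\beta_Q$. Agrawal, Ram and Ramdas \cite{ARR} leave higher-order optimality open, both as $\alpha\to0$ and as $\ls\to0$. Our results treat the two regimes at once for the null $\Pc$.

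\subsection{Preliminaries: notation and background}

\paragraph{(i) Log-optimal portfolios.}
Call $\lambda$ \emph{log-optimal} under $Q$ if
\begin{equation}\label{eq:kkt}
\EE_Q[E_1^{(j)}/\lambda^\top\bE_1]\le1\quad\text{for all }j.
\end{equation}
Equality then holds on the support of $\lambda$. Such a portfolio always exists, and its return is almost surely unique: apply the Kuhn--Tucker conditions \cite[Ch.~16]{CT} to the bounded vector $\bE_1/\sum_jE_1^{(j)}$.

Let $\lambda_Q$ be a log-optimal portfolio with the fewest nonzero entries, let $I$ be its support, and put $s_Q:=|I|-1$. The variables $(E_1^{(j)})_{j\in I}$ are linearly independent under $Q$. Indeed, a relation $v^\top\bE_1=0$ among them forces $\sum_jv_j=0$ by \eqref{eq:kkt}, and moving $\lambda_Q$ along $v$ would shrink its support. We write $\triangle_I$ for the face of portfolios supported in $I$, and set
\[
L_n:=\log\lambda_Q^\top\bE_n,\qquad S_n:=\sum_{i\le n}L_i,\qquad k_Q:=\min\{k\ge0:2^{-k}\le\ls\}.
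\]
By \eqref{eq:kkt}, $\EE_Q[e^{-L_1}]\le1$, and $\ls=\EE_Q[L_1]\in(0,\infty]$ for $Q\in\Qc$. When $\ls<\infty$, put $\kappa_Q:=\EE_Q[(L_1^+)^2]/\ls$. We have $\ls\ge\EE_Q[L_1-1+e^{-L_1}]$, and $x-1+e^{-x}\ge x^2/(2+x)$ for $x\ge0$. Hence $\kappa_Q\le2+\log M$ when the $e$-values are at most $M$.

\paragraph{(ii) Change of measure.}
As in \cite{WSJ}, the law $P_Q:=e^{-L_1}Q+(1-\EE_Q[e^{-L_1}])\delta_{(1,0,\dots,0)}$ lies in $\Pc$ and satisfies $Q=(\lambda_Q^\top\bE_1)P_Q$. Every $\alpha$-correct $\tau$ therefore has $\EE_Q[e^{-S_\tau};\tau<\infty]\le\alpha$. If $\tau$ is $Q$-almost surely finite, Markov's inequality gives
\begin{equation}\label{eq:com}
Q\bigl((b-S_\tau)^+>x\bigr)\le e^{-x}\quad(x\ge0).
\end{equation}

\paragraph{(iii) Oracle rejection times.}
Let $T^\star(Q,\alpha)$ be the infimum of $\EE_Q[\tau]$ over all $\alpha$-correct tests, which may depend on $Q$. For $x>0$ let $T_Q(x):=\EE_Q[\inf\{n:S_n\ge x\}]$. This function is finite, nondecreasing and subadditive. When $\ls<\infty$, Wald's identity and Lorden's inequality \cite{Lorden70} give
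\begin{equation}\label{eq:lorden}
\ls T_Q(x)\le x+\kappa_Q.
\end{equation}
In the same case, the elementary renewal theorem and Blackwell's theorem for the ladder heights \cite{Gut} give
\begin{equation}\label{eq:renewal}
T_Q(x)\sim x/\ls\quad\text{and}\quad T_Q(y+x)-T_Q(y)\sim x/\ls\qquad(x,y\to\infty).
\end{equation}

\subsection{A concrete problem: the mean of a bounded vector}\label{sec:example}

To test whether $X\in[0,1]^p$ has mean $\mu\in(0,1)^p$, take the $d=2p$ $e$-values $X^{(j)}/\mu_j$ and $(1-X^{(j)})/(1-\mu_j)$. The regret bound of the universal portfolio \cite{CO} grows like $\log n$. At the time $n\approx b/\ls$ it therefore contributes a multiple of $\log(1/\ls)$. Near the null, most of this accrues before time $1/\ls$, when even the oracle has earned almost nothing. This suggests observing the early rounds without betting, and using them to build a prior.

\section{Nonasymptotic instance-log-optimality}

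\subsection{A portfolio that waits before it bets}

We first attach a prior $\mu_K$ to every compact convex set $K$ with nonempty relative interior in a face $\triangle_I$. If $|I|=1$, it is the point mass. Otherwise, let $c$ be the maximizer of $\prod_{j\in I}\lambda_j$ over $K$, where subscripts now denote coordinates. Let $D:=K-K$, and let $D_J$ be its projection onto the coordinates in $J$. Define
\[
\Gamma(x):=\sum_{J\subsetneq I}\frac{\vol_{|J|}(D_J)}{\prod_{j\in J}x_j},\qquad x\in(0,\infty)^I,
\]
where the term $J=\emptyset$ equals $1$. Then $\mu_K$ is the probability measure on $\triangle_I$ with density proportional to
\begin{equation}\label{eq:density}
f(\lambda):=\one\{\lambda\in c+2D\}\exp\Bigl(-\sum_{j\in I}\lambda_j/c_j\Bigr)\,\Gamma\bigl((\sqrt{c_j\lambda_j})_{j\in I}\bigr).
\end{equation}
The factor $\Gamma$ adapts the boundary singularities of the Dirichlet$(1/2)$ prior to the shape of $K$.

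For $k\ge0$ put $m_k:=d(2^k-1)$. With $F_m(\lambda):=\prod_{i\le m}\lambda^\top\bE_i$, define
\[
K_{k,I,r}:=\Bigl\{\lambda\in\triangle_I:F_{m_k}(\lambda)\ge e^{-r}\max_{\triangle_I}F_{m_k}\Bigr\},\qquad
\pi_k:=\frac1{2^{d+1}-1}\sum_{I\ne\emptyset}\sum_{r=1}^\infty2^{-r}\mu_{K_{k,I,r}}.
\]
These sets are convex with nonempty relative interior, because $F_m$ is continuous and log-concave. Given positive weights with $\sum_kw_k\le1$, let
\begin{equation}\label{eq:W}
W_n^{(k)}:=\int\prod_{m_k<i\le n}\lambda^\top\bE_i\;\pi_k(d\lambda),\qquad
W_n:=1-\sum_kw_k+\sum_kw_kW_n^{(k)}.
\end{equation}
Component $k$ holds cash until time $m_k$, when $\pi_k$ becomes known. So $W$ has the form \eqref{eq:portfolio}, with $\lambda_n$ the wealth-weighted average of the portfolios in use. The \emph{standard weights} are $w_k=1/\log_2(k+2)-1/\log_2(k+3)$. They decrease, sum to one, and satisfy $\log(1/w_{k_Q})\le G_Q+2\log G_Q+1$.

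\subsection{Growth relative to the oracle}

The next inequality takes the place of a regret bound. It makes no assumption on $Q$.

\begin{proposition}\label{prop:key}
Let $Q\in\Qc$, $k\ge0$, $a\ge1$ and $m=m_k$. There is a nonnegative, nondecreasing, adapted process $(\zeta_n)_{n\ge m}$ with $Q(\zeta_\infty>x)\le3e^{-x}$ such that, almost surely, for all $n\ge m$,
\begin{equation}\label{eq:key}
\log W_n^{(k)}\ge S_n-S_m-\frac{s_Q}2\log a-\frac{n-m}{a2^k}-84d-11\zeta_n.
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:key}. The tail bound gives $\EE_Q[\zeta_\infty]\le1+\log3<2.1$. Since $a$ is arbitrary, \eqref{eq:key} implies that $W$ is almost surely log-optimal in the sense of \cite{WSJ}. It also gives a finite-sample statement.

\begin{theorem}[Growth]\label{thm:growth}
For every $Q\in\Qc$ with $\ls<\infty$ and every $n$,
\[
\EE_Q\Bigl[\max_{i\le n}(S_i-\log W_i)\Bigr]\le\log\frac1{w_{k_Q}}+\frac{s_Q}2\log\Bigl(1+\frac{n\ls}d\Bigr)+112d.
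\]
\end{theorem}

\begin{proof}
Take $k=k_Q$ and $a=1+n\ls/d$, so that $m\ls\le2d$ and $n/(a2^k)\le d$. Use \eqref{eq:key} for $i\ge m$ and $W_i^{(k)}=1$ for $i<m$. The maximum is then at most
\[
\max_{0\le i\le m}S_i+\log(1/w_k)+\tfrac{s_Q}2\log a+85d+11\zeta_\infty.
\]
Reversing time and applying Ville's inequality to $e^{-S_i}$ gives $\EE_Q[\max_{0\le i\le m}S_i]\le m\ls+1$.
\end{proof}

\section{Second-order bounds on the expected rejection time}

We begin with the benchmark. Thresholding the log-optimal wealth is nearly optimal among all tests that know $Q$.

\begin{proposition}\label{prop:oracle}
For all $Q\in\Qc$ and $\alpha\in(0,1)$, we have $T_Q(b)-2T_Q(1)\le T^\star(Q,\alpha)\le T_Q(b)$.
\end{proposition}

\begin{proof}
The upper bound holds because $e^{S_n}$ is a test supermartingale. Let $\tau$ be $\alpha$-correct with finite mean. After time $\tau$, the walk $S$ reaches $b$ within $\lceil(b-S_\tau)^+\rceil$ further rises of size at least one. Each takes mean time $T_Q(1)$. By \eqref{eq:com}, their mean number is at most $\sum_{j\ge0}e^{-j}<2$.
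\end{proof}

From now on $\tau_\alpha$ is the rejection time of \eqref{eq:W}, and
\[
b_k:=\log\frac1{\alpha w_k},\qquad B_k:=b_k+\frac{s_Q}2\log\Bigl(1+\frac{b_k}d\Bigr).
\]

\begin{theorem}[Expected rejection time]\label{thm:time}
Let $Q\in\Qc$ and $\alpha\in(0,1)$ be arbitrary.
\begin{enumerate}
\item[(i)] If $k\ge0$ is the least integer with $d2^k\ge2T_Q(d)$, then $\EE_Q[\tau_\alpha]\le T_Q(B_k)+222\,T_Q(d)$.
\item[(ii)] If $\ls<\infty$, then $\ls\EE_Q[\tau_\alpha]\le B_{k_Q}+222(d+\kappa_Q)$.
\end{enumerate}
\end{theorem}

If single log-returns can be of order $b$, the remainder in (i) may be comparable to the main term. The next result retains a leading constant near one over all of $\Qc$, against any competitor run at a smaller level.

\begin{proposition}\label{prop:compete}
Let $Q\in\Qc$ and $\varepsilon\in(0,1]$, and let $\tau'$ be an $\alpha'$-correct test with $t:=\EE_Q[\tau']<\infty$. Put $k=\lfloor\log_2(1+\varepsilon t/d)\rfloor$. If $\log(1/\alpha')\ge b_k+113d/\varepsilon$, then $\EE_Q[\tau_\alpha]\le(1+2\varepsilon)t$.
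\end{proposition}

Both results are proved in Appendix~\ref{app:time}.

A test can be tailored to a single alternative, so the cost of adaptation cannot be bounded from below at every $Q$. However, each $Q$ lies in the $s_Q$-dimensional family
\[
Q_\lambda:=(\lambda^\top\bE_1)P_Q,\qquad\lambda\text{ in the relative interior of }\triangle_I,
\]
where $I$ is the support of $\lambda_Q$. Our bound is sharp almost everywhere on each such family.

\begin{theorem}[The second-order term]\label{thm:second}
Let $Q\in\Qc$ with $\ls<\infty$. Then
\[
\limsup_{\alpha\to0}\frac{\ls\bigl(\EE_Q[\tau_\alpha]-T^\star(Q,\alpha)\bigr)}{\log\log(1/\alpha)}\le\frac{s_Q}2.
\]
Conversely, for any family of $\alpha$-correct tests $\tau'_\alpha$ and Lebesgue-almost every $\lambda\in\triangle_I$,
\[
\limsup_{\alpha\to0}\frac{\ell^\star_{Q_\lambda}\bigl(\EE_{Q_\lambda}[\tau'_\alpha]-T^\star(Q_\lambda,\alpha)\bigr)}{\log\log(1/\alpha)}\ge\frac{s_Q}2.
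\]
\end{theorem}

The proof is in Appendix~\ref{app:second}.

\section{Implications for some sequential testing problems}

In Section~\ref{sec:example} the $e$-values span a space of dimension at most $p+1$, so $s_Q\le p$. Moreover, $\kappa_Q$ is bounded in terms of $\mu$. Theorem~\ref{thm:time}(ii) therefore holds with second-order coefficient $p/2$ and a remainder depending only on $p$ and $\mu$, however degenerate the covariance of $X$. For a one-sided test of the mean of an arbitrary nonnegative variable, take $\bE=(1,X/\mu)$ and apply Theorem~\ref{thm:time}(i).

For a bounded scalar ($p=1$), some log-optimal portfolio stakes a fraction $\beta_Q\in(0,1]$ on one $e$-value and keeps the rest in cash. Orabona \cite{Orabona} observed that the iterated logarithm can then be taken of $1/\beta_Q$, which may be far smaller than $1/\ls$. Our argument sharpens his bound to an additive one at every level.

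\begin{corollary}[Bounded means]\label{cor:mean}
For $p=1$ there are a fixed mixture of constant portfolios and a constant $C_\mu$ such that the rejection time $\tau$ of the mixture satisfies, for all $\alpha\in(0,1)$ and all $Q$ with $\EE_Q[X]\neq\mu$,
\[
\ls\EE_Q[\tau]\le b+H+2\log H+\tfrac12\log(b+H)+C_\mu,\qquad H:=\log\bigl(3+\log_2(1/\beta_Q)\bigr).
\]
\end{corollary}

The proof is in Appendix~\ref{app:mean}.

\section{Distribution-uniform optimality: an integral test}

For $k\ge5$ define
\[
\Qc_k:=\{Q\in\Qc:2^{-k}\le\ls<\infty,\ \kappa_Q\le3\},\qquad R_k(\tau):=\sup_{Q\in\Qc_k}\ls\EE_Q[\tau].
\]
Some control of the overshoot is needed for this supremum to be finite. Let $\varphi(r):=e^{-r}(1+r/d)^{d/2}$ for $r\ge0$, and $\varphi(\infty):=0$.

\begin{theorem}[Attainable rejection times]\label{thm:kraft}
Let $\alpha\in(0,1/2]$.
\begin{enumerate}
\item[(i)] Let $(r_k)$ be a nondecreasing sequence of nonnegative reals with $\sum_{k\ge5}\varphi(r_k)\le\alpha$. For suitable weights in \eqref{eq:W}, $R_k(\tau_\alpha)\le r_k+Cd$ for all $k\ge5$.
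\item[(ii)] Every $\alpha$-correct test satisfies $\displaystyle\sum_{k\ge5}\varphi\Bigl(\frac{R_k(\tau)}{1-\alpha}+Cd\Bigr)\le\alpha$.
\item[(iii)] Let $\bar r_k:=b_k+\frac d2\log(1+b_k/d)$, with the standard weights. Some randomized $\alpha$-correct test has $R_k(\tau)\le(1-\alpha)\bar r_k+Cd$ for all $k\ge5$.
\end{enumerate}
\end{theorem}

Since $\varphi(\bar r_k)\ge\alpha w_k$, part (ii) shows that no test improves on (iii) by more than $Cd$ at all scales at once. In particular, for each fixed $\alpha\le1/2$ and every $d$,
\[
\min_{\tau\ \alpha\text{-correct}}\ \limsup_{k\to\infty}\frac{R_k(\tau)}{\log k}=1-\alpha.
\]
This is the constant in Farrell's one-parameter lower bound \cite{Farrell}. Here it is attained uniformly over a nonparametric class, in any dimension. Theorem~\ref{thm:growth} has a similar converse.

\begin{proposition}\label{prop:growthlower}
Let $W'_n\ge0$ be any function of the first $n$ observations with $\EE_P[W_n']\le1$ for all $P\in\Pc$. Put $g_k:=\sup\{n\ls-\EE_Q[\log W'_n]:Q\in\Qc_k,\ \ls\le2^{3-k}\}$. Then $\sum_{k\ge5}e^{-g_k}(n2^{-k}/d)^{d/2}\le e^{Cd}$.
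\end{proposition}

Both results are proved in Appendix~\ref{app:kraft}.

\section{Further discussion of related work}

For one-parameter exponential families, the $\log\log(1/\alpha)$ term goes back to Lorden \cite{Lorden73}, Pollak and Siegmund \cite{PS} and Pollak \cite{Pollak}; see also \cite{FT}. For alternatives separated from the null, that theory even identifies the constant term. The iterated logarithm near the null is due to Farrell \cite{Farrell} and to Robbins and Siegmund \cite{RS}. Chen, Li and Qiao \cite{CLQ} relate it, up to constant factors, to the entropy of the unknown scale. Theorem~\ref{thm:kraft} is an expected-time analogue of the Kolmogorov--Erd\H os test \cite{Erdos}.

First-order theory for general nulls is developed in \cite{ARR,Ramdas,DS}, and for multivariate means in \cite{SA,AMZ}. The first of these papers also obtains the order of the iterated-logarithm cost. Deep and Agrawal \cite{DA} prove a central limit theorem for the rejection time at a fixed bounded alternative. Priors of Robbins' type for scalar bets appear in \cite{OJ,AR,Orabona}.

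Several of our ingredients have precedents. Mixing over scales is classical \cite{Robbins}, and training samples are used to form priors in \cite{BP}. The sets $K_{k,I,r}$ are level sets of the dual empirical likelihood \cite{Owen}. Contracting a convex set towards the best portfolio is the device of Blum and Kalai \cite{BK}. Proposition~\ref{prop:oracle} is a form of the competitive optimality of Bell and Cover \cite{BC}, and our lower bounds adapt Rissanen's argument \cite{Rissanen} to stopping times.

\section{Summary and discussion}

One portfolio strategy attains the optimal first- and second-order rejection times, with guarantees at every level and alternative. The worst-case cost of adaptation is determined up to an additive $O(d)$.

We have not shown that a remainder of order $d$ is necessary, so the bounds need not be sharp when $d$ is much larger than $b+G_Q$. The constants are not optimized. The mixture over faces is exponentially large in $d$, and we do not give an efficient implementation.

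\appendix
\section{Proofs of the main results}

\subsection{Proof of Proposition~\ref{prop:key}}\label{app:key}

Let $I$ be the support of $\lambda_Q$ and $s=|I|-1$. Minimality of $I$ is not used in this subsection. Put $Y_i:=(E_i^{(j)}/\lambda_Q^\top\bE_i)_{j\in I}$. Then $\lambda_Q^\top Y_i=1$, and each coordinate of $Y_i$ has $Q$-mean one. Define
\[
\psi(z):=\frac{z^2}{1+|z|},\qquad\Psi(v):=\EE_Q[\psi(v^\top Y_1)].
\]
The function $\psi$ is even and convex, with $\psi(z)\le\min(|z|,z^2)$ and $\psi(2z)\le4\psi(z)$. Hence $\psi(z+z')\le2\psi(z)+2\psi(z')$, and likewise for $\Psi$. The proof uses Lemmas~\ref{lem:stat} and~\ref{lem:geom}, which follow it.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
If $s=0$, then $\pi_k(\{\lambda_Q\})\ge2^{-d-1}$ and we may take $\zeta=0$. So let $s\ge1$. Take $\xi$ from Lemma~\ref{lem:stat}, with $\xi=0$ if $m=0$. Put $r:=\lceil40d+5\xi\rceil$ and $K:=K_{k,I,r}$. We claim that
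\begin{equation}\label{eq:radius}
\lambda_Q\in K\qquad\text{and}\qquad\sup_{\lambda\in K}\Psi(\lambda-\lambda_Q)\le\delta:=\frac{128r}{d2^k}.
\end{equation}
For $k=0$ we have $K=\triangle_I$ and $\Psi(\lambda-\lambda_Q)\le\EE_Q|\lambda^\top Y_1-1|\le2$. For $k\ge1$, Lemma~\ref{lem:stat} gives $\max_{\triangle_I}F_m\le e^rF_m(\lambda_Q)$, so $\lambda_Q\in K$. Every $\lambda\in K$ has $F_m(\lambda)\ge e^{-r}F_m(\lambda_Q)$, so the same lemma gives $\Psi(\lambda-\lambda_Q)\le64r/m$. As $m\ge d2^{k-1}$, this proves \eqref{eq:radius}.

Put $\eta:=1/(a2^k)$ and apply Lemma~\ref{lem:geom} with $t^2=d/(20000ra)$. We obtain a set $A$, determined by the first $m$ observations, on which $\EE_Q[1/\lambda^\top Y_1]\le1+\eta$ for each fixed $\lambda$. Since $\frac s2\log(20000r/d)\le5d+r/2$ and $r\ge40d$,
\begin{align*}
\log\frac1{\pi_k(A)}&\le(d+1+r)\log2+5(s+1)+\frac s2\log\frac{20000ra}d\\
&\le(d+1)\log 2+2r+\frac s2\log a\ \le\ 84d+10\xi+\frac s2\log a.
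\end{align*}
Let
\[
U_n:=\frac1{\pi_k(A)}\int_A\prod_{m<i\le n}(\lambda^\top Y_i)^{-1}\,\pi_k(d\lambda).
\]
Jensen's inequality gives $W_n^{(k)}\ge e^{S_n-S_m}\pi_k(A)/U_n$. The process $e^{-\eta(n-m)}U_n$ is a nonnegative $Q$-supermartingale equal to one at time $m$. Let $\zeta_n$ be the larger of $\xi$ and the logarithm of its running maximum. Then \eqref{eq:key} holds, and the tail bound follows from Lemma~\ref{lem:stat} and Ville's inequality.
\end{proof}

\begin{lemma}[A distribution-free likelihood bound]\label{lem:stat}
Let $s,m\ge1$. There is a function $\xi\ge0$ of the first $m$ observations, with $Q(\xi>x)\le2e^{-x}$, such that
\[
\log\frac{F_m(\lambda)}{F_m(\lambda_Q)}\le-\frac m{32}\Psi(\lambda-\lambda_Q)+40s+5\xi\qquad\text{for all }\lambda\in\triangle_I.
\]
\end{lemma}

\begin{proof}
Let $V:=\triangle_I-\lambda_Q$, a convex $s$-dimensional set containing $0$. The function $\Lambda(v):=\sum_{i\le m}\log(1+v^\top Y_i)$ is concave on $V$. For $z\ge-1$,
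\begin{equation}\label{eq:elementary}
\sqrt{1+z}\le1+\frac z2-\frac{\psi(z)}8,\qquad\frac1{1+z/2}\le1-\frac z2+\psi(z).
\end{equation}
Indeed, the exact remainders are $z^2/(2(1+\sqrt{1+z})^2)$ and $z^2/(4+2z)$. Since $\EE_Q[v^\top Y_1]=0$ on $V$, we get
\[
\EE_Q[e^{\Lambda(v)/2}]\le e^{-m\Psi(v)/8},\qquad\EE_Q[e^{-\Lambda(v/2)}]\le e^{m\Psi(v)}.
\]

Let $\rho$ be the probability measure on $V$ with density $e^{-m\Psi/16}/Z$. From $\Psi(v/2)\le\Psi(v)/2$ we get $\int_Ve^{-m\Psi/32}\,dv\le2^sZ$. This says that $\int e^{m\Psi/32}d\rho\le2^s$, so $\int m\Psi\,d\rho\le32s$ by Jensen's inequality. The variables
\[
X_1:=\int e^{\Lambda(v)/2+m\Psi(v)/8}\rho(dv),\qquad X_2:=\int e^{-\Lambda(v/2)-m\Psi(v)}\rho(dv)
\]
have mean at most one. Thus $\xi:=\log\max(1,X_1,X_2)$ has the stated tail. Jensen's inequality applied to $X_2$ gives $\int\Lambda(v/2)\rho(dv)\ge-\xi-32s$.

Fix $u\in V$ with $\Lambda(u)>-\infty$. The map $v\mapsto v':=u/2+v/4$ sends $V$ into $V$, and the density of $\rho$ is at most $1/Z$. Hence
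\[
X_1=\frac1Z\int_Ve^{\Lambda(v)/2+m\Psi(v)/16}dv\ge4^{-s}\int e^{\Lambda(v')/2+m\Psi(v')/16}\rho(dv).
\]
By concavity, $2\Lambda(v')\ge\Lambda(u)+\Lambda(v/2)$. Also $\Psi(u)=\Psi(2v'-v/2)\le8\Psi(v')+\Psi(v)$. A last application of Jensen's inequality yields
\[
4\xi\ge-4s\log4+\Lambda(u)+\frac m{32}\Psi(u)-(\xi+32s)-s.\qedhere
\]
\end{proof}

\begin{lemma}[Prior mass]\label{lem:geom}
Let $s\ge1$, and let $K\subseteq\triangle_I$ be compact and convex with nonempty relative interior. Suppose that $\lambda_Q\in K$ and that $\Psi(\lambda-\lambda_Q)\le\delta$ on $K$. For every $t>0$ with $t^2\le1/2$ there is a set $A\subseteq\triangle_I$ with
\[
\mu_K(A)\ge e^{-5(s+1)}t^s\qquad\text{and}\qquad\EE_Q[1/\lambda^\top Y_1]\le1+154t^2\delta\quad\text{for all }\lambda\in A.
\]
\end{lemma}

\begin{proof}
With $c$ and $D$ as in \eqref{eq:density}, put $p:=(1-t^2)\lambda_Q+t^2c\in K$ and $x_j:=\sqrt{c_jp_j}$. Define
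\[
A:=\{p+tv:v\in D,\ |v_j|\le x_j/2\text{ for all }j\}.
\]
Since $tx_j\le p_j$, every $\lambda\in A$ satisfies $p/2\le\lambda\le3p/2$ coordinatewise. In particular $A\subseteq\triangle_I\cap(c+2D)$.

\emph{Step 1: the normalizing constant.} For $\emptyset\ne J\subsetneq I$, let $h$ be the density of the coordinates in $J$ under the uniform law on $c+2D$. By convexity, the fiber over a midpoint $(y+y_0)/2$ contains a half-size copy of the fiber over $y_0$. So $h((y+y_0)/2)\ge2^{|J|-s}h(y_0)$ for all $y,y_0$ in the projection. For fixed $y_0$ these midpoints fill a translate of $D_J$, and therefore $h\le2^{s-|J|}/\vol(D_J)$. As $\int_0^\infty e^{-y/c_j}(c_jy)^{-1/2}dy=\sqrt\pi<2$, we obtain
\[
\frac1{\vol_s(2D)}\int_{\triangle_I}f\le\sum_{J\subsetneq I}2^{s-|J|}\pi^{|J|/2}\le4^{s+1}.
\]

\emph{Step 2: the volume of $A$.} Let $\mathsf B:=\prod_j[0,x_j]$. Adding a segment to a convex set increases its volume by the length of the segment times the volume of the projection along it. Iterating gives $\vol_{s+1}(D+\mathsf B)=\Gamma(x)\vol_{s+1}(\mathsf B)$. By Fubini's theorem,
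\[
\int_{D+\mathsf B}\vol_s\bigl(D\cap(y-\mathsf B)\bigr)dy=\vol_s(D)\vol_{s+1}(\mathsf B).
\]
So some set $D':=D\cap(y-\mathsf B)$ has volume at least $\vol_s(D)/\Gamma(x)$. For $v_0\in D'$, the set $(D'-v_0)/2$ lies in $\prod_j[-x_j/2,x_j/2]$, and it lies in $D$ because $D$ is symmetric and convex. Hence $\vol_s(A)\ge t^s4^{-s}\vol_s(2D)/\Gamma(x)$.

The first-order condition for $c$ gives $\sum_jp_j/c_j\le s+1$. Thus $f\ge(e^{-3/2}\sqrt{2/3})^{s+1}\Gamma(x)$ on $A$. Together with Step 1 and $16e^{3/2}\sqrt{3/2}<e^5$, this proves the bound on $\mu_K(A)$.

\emph{Step 3: the loss on $A$.} Let $\lambda=p+tv\in A$, and put $z_1:=c^\top Y_1-1$ and $z_2:=v^\top Y_1$. Then $z:=\lambda^\top Y_1-1=t^2z_1+tz_2$ has mean zero, and $z\ge-3/4$ because $\lambda\ge\lambda_Q/4$. The bounds on $|v_j|$ and the Cauchy--Schwarz inequality give
\[
z_2^2\le\tfrac14(1+z_1)(1+t^2z_1),\qquad t|z_2|\le\tfrac12(1+t^2z_1).
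\]
There are three cases.
\begin{itemize}
\item If $z_1\le1$, then $|z_2|\le1$ and $\psi(tz_2)\le t^2z_2^2\le2t^2\psi(z_2)$.
\item If $1<z_1\le t^{-2}$, then $\psi(tz_2)\le t^2z_2^2\le t^2z_1\le2t^2\psi(z_1)$.
\item If $z_1>t^{-2}$, then $\psi(tz_2)\le t|z_2|\le t^2z_1\le2t^2\psi(z_1)$.
\end{itemize}
Therefore $\psi(z)\le2\psi(t^2z_1)+2\psi(tz_2)\le6t^2\psi(z_1)+4t^2\psi(z_2)$. Now $\EE_Q[\psi(z_1)]\le\delta$, and $\EE_Q[\psi(z_2)]\le4\delta$ because $v\in K-K$. So $\EE_Q[\psi(z)]\le22t^2\delta$. Finally, $1/(1+z)\le1-z+7\psi(z)$ for $z\ge-3/4$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:time} and Proposition~\ref{prop:compete}}\label{app:time}

Both proofs use the following observation. Let $\Delta_j\ge0$ be adapted and identically distributed, each independent of the past, with mean $\bar\Delta<x$. Let $Z_j\ge0$ be adapted and nondecreasing. Then
\begin{equation}\label{eq:blocks}
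N:=\min\Bigl\{j\ge1:jx\ge Z_j+\sum_{i\le j}\Delta_i\Bigr\}\quad\text{satisfies}\quad\EE[N]\le\frac{x+\EE[Z_\infty]}{x-\bar\Delta}.
\end{equation}
Indeed, $N':=\min(N,n)$ satisfies $(N'-1)x\le Z_\infty+\sum_{i\le N'}\Delta_i$. Apply Wald's identity and let $n\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
For any $k\ge0$, put $m=m_k$, $u:=T_Q(d)$ and
\[
a_0:=\max\Bigl(1,\frac{2u}{d2^k}\Bigr),\quad a:=a_0^2\Bigl(1+\frac{b_k}d\Bigr),\quad\eta:=\frac1{a2^k},\quad B:=b_k+\frac{s_Q}2\log a.
\]
Then $\eta u\le d/(2a_0(1+b_k/d))\le d/2$. By subadditivity,
\[
T_Q(B)\le(1+B/d)u\le\tfrac32a_0(1+b_k/d)u,
\]
so $\eta T_Q(B)\le3d/4$.

Let $\sigma_0$ be the first $n>m$ with $S_n-S_m\ge B$. For $j\ge1$, let $\sigma_j$ be the first $n>\sigma_{j-1}$ with $S_n-S_{\sigma_{j-1}}\ge d$. Apply \eqref{eq:blocks} with
\[
x=d,\qquad\Delta_j=\eta(\sigma_j-\sigma_{j-1}),\qquad Z_j=\eta(\sigma_0-m)+84d+11\zeta_{\sigma_j}.
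\]
Here $\bar\Delta\le d/2$ and $\EE_Q[Z_\infty]\le108d$, so $\EE_Q[N]\le218$. By \eqref{eq:key}, $w_kW^{(k)}_{\sigma_N}\ge1/\alpha$. Wald's identity now gives
\[
\EE_Q[\tau_\alpha]\le\EE_Q[\sigma_N]\le m+T_Q(B_k+s_Q\log a_0)+218u.
\]
In part (i), $a_0=1$ and $m\le4u$. In part (ii) take $k=k_Q$, so that $m\ls\le2d$. By \eqref{eq:lorden}, $a_0\le2(1+\kappa_Q/d)$, and hence $s_Q\log a_0\le d+\kappa_Q$. Applying \eqref{eq:lorden} to the two remaining terms finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compete}]
Take $a=2/\varepsilon$ and $\eta=1/(a2^k)$. Then $m_k\le\varepsilon t$ and $\eta t\le d$. With $x:=28d/\varepsilon$, the hypothesis gives
\[
b':=\log(1/\alpha')\ge b_k+\tfrac{s_Q}2\log a+84d+x.
\]
Starting at $\sigma_0=m_k$, run $\tau'$ repeatedly on fresh data with fresh randomization, and let $\sigma_j$ be the end of the $j$th run. By \eqref{eq:com}, the variables
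\[
\Delta_j:=(b'-S_{\sigma_j}+S_{\sigma_{j-1}})^++\eta(\sigma_j-\sigma_{j-1})
\]
have mean at most $2d$. With $Z_j=11\zeta_{\sigma_j}$, \eqref{eq:blocks} gives $\EE_Q[N]\le(x+24)/(x-2d)\le1+\varepsilon$. By \eqref{eq:key}, $\tau_\alpha\le\sigma_N$. By Wald's identity, $\EE_Q[\sigma_N]\le\varepsilon t+(1+\varepsilon)t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}\label{app:second}

\begin{proof}
By Theorem~\ref{thm:time}(i), Proposition~\ref{prop:oracle} and subadditivity,
\[
\EE_Q[\tau_\alpha]-T^\star(Q,\alpha)\le T_Q\bigl(\tfrac{s_Q}2\log b+O(1)\bigr)+O(1).
\]
The upper bound follows from \eqref{eq:renewal}.

For the converse we may assume that $s:=s_Q\ge1$. Parametrize the relative interior of $\triangle_I$ by $s$ of its coordinates, denoted $\theta$, and apply Lemma~\ref{lem:lower} below with $P=P_Q$. Under each $Q_\theta$ the coordinates of $Y_1$ are bounded and linearly independent, so \eqref{eq:curv} holds with some $\gamma_\theta>0$. The densities of the $Q_\theta$ are pairwise comparable, so their growth rates are finite. By linear independence, at most one of these rates is zero.

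Take any sequence $\alpha_i\to0$, with associated functions $\nu_i$. By Fatou's lemma, $\liminf_i\nu_i(\theta)/\alpha_i<\infty$ for almost every $\theta$. Fix such a $\theta$ with $Q_\theta\in\Qc$, and pass to a subsequence along which the ratio is bounded. Write $\tau=\tau'_{\alpha_i}$. We may assume that $\EE_\theta[\tau]<\infty$ along this subsequence.

Put $n=\lceil b/\log b\rceil$ and $x=(s/2-\varepsilon)\log b$, for a small $\varepsilon>0$. Eventually the bracket in \eqref{eq:lower} exceeds $x$. By \eqref{eq:com} and Markov's inequality,
\[
Q_\theta(\tau<n)\le e^{-b/2}+2n\EE_\theta[L_1^+]/b\to0.
\]
So \eqref{eq:lower} gives $\EE_\theta[(b+x-S_\tau)^+]=o(\log b)$. Continuing the walk after $\tau$, as in Proposition~\ref{prop:oracle}, shows that $T_{Q_\theta}(b+x)\le\EE_\theta[\tau]+o(\log b)$. Subtract $T^\star(Q_\theta,\alpha)\le T_{Q_\theta}(b)$, apply \eqref{eq:renewal}, and let $\varepsilon\to0$.
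\end{proof}

\begin{lemma}\label{lem:lower}
Let $P\in\Pc$ have $\EE_P[E_1^{(j)}]=1$ for all $j\in I$, where $|I|=s+1\ge2$. Let $\theta\mapsto\lambda(\theta)$ be an affine injection of a convex set $\Theta\subset\mathbb R^s$ of positive volume into the relative interior of $\triangle_I$. Then $\lambda(\theta)$ is log-optimal under $Q_\theta:=(\lambda(\theta)^\top\bE_1)P$. Suppose that the corresponding function $\Psi_\theta$ satisfies
\begin{equation}\label{eq:curv}
\Psi_\theta(\lambda(\theta')-\lambda(\theta))\ge\gamma_\theta\|\theta'-\theta\|^2\qquad(\theta,\theta'\in\Theta)
\end{equation}
with $\gamma_\theta>0$. For every $\alpha$-correct $\tau$ there is a function $\nu\ge0$, with $\int_\Theta\nu\le\alpha$, that has the following property. If $n\ge1$, $\nu(\theta)<\infty$ and $Q_\theta(\tau<\infty)=1$, then under $Q_\theta$,
\begin{equation}\label{eq:lower}
S_\tau\ge b+\one\{\tau\ge n\}\Bigl[\log\frac\alpha{\nu(\theta)}+\frac s2\log(n\gamma_\theta)\Bigr]-\Xi,
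\end{equation}
where $\Xi\ge0$ and $\EE_\theta[\Xi]\le Cs$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:kkt} holds because $\EE_\theta[E_1^{(j)}/\lambda(\theta)^\top\bE_1]\le\EE_P[E_1^{(j)}]$. With $0/0=0$, define
\[
q_n(\theta):=\frac{F_n(\lambda(\theta))}{\int_\Theta F_n(\lambda(\theta'))d\theta'},\qquad\nu(\theta):=\EE_P[q_\tau(\theta);\tau<\infty].
\]
Then $\int\nu\le\alpha$. A change of measure gives $\nu(\theta)=\EE_\theta[e^{-S_\tau}q_\tau(\theta)]>0$. By Markov's inequality,
\[
S_\tau\ge\log q_\tau(\theta)-\log\nu(\theta)-\xi_1
\]
for some $\xi_1\ge0$ of mean at most one. The process $1/q_n(\theta)$ is a positive $Q_\theta$-martingale. By Ville's inequality, $\log q_\tau(\theta)\ge\log q_n(\theta)-\xi_2$ on $\{\tau\ge n\}$, for some $\xi_2\ge0$ of mean at most one. Lemma~\ref{lem:stat}, \eqref{eq:curv} and a Gaussian integral give
\begin{equation}\label{eq:posterior}
1/q_n(\theta)\le e^{40s+5\xi}\bigl(32\pi/(n\gamma_\theta)\bigr)^{s/2}.
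\end{equation}
These three bounds prove \eqref{eq:lower} on $\{\tau\ge n\}$. On $\{\tau<n\}$ use \eqref{eq:com}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:mean}}\label{app:mean}

\begin{proof}
Let $e_0,e_1,e_2$ be the vertices of $\triangle_2$, and let $K_i^j:=\{\lambda\in\triangle_{\{0,j\}}:\lambda_j\le2^{-i}\}$. With the standard weights, use the prior
\[
\frac14\sum_{j=1}^2\Bigl(\delta_{e_j}+\sum_{i\ge0}w_i\mu_{K_i^j}\Bigr).
\]
If $\beta_Q=1$, the claim follows from \eqref{eq:lorden}. Otherwise, take $\lambda_Q=(1-\beta_Q)e_0+\beta_Qe_j$ and $i=\lfloor\log_2(1/\beta_Q)\rfloor$. Then $\lambda_Q\in K_i^j$, and every $\lambda\in K_i^j$ has $\lambda-\lambda_Q=x(e_0-\lambda_Q)$ with $|x|\le1$. Since $\EE_Q[e^{-L_1}]=1$, \eqref{eq:elementary} gives
\[
\Psi(\lambda-\lambda_Q)\le\EE_Q[\psi(e^{-L_1}-1)]\le8\EE_Q[1-e^{-L_1/2}]\le4\ls.
\]
The left side is also at most $2$, and so it is at most $8\cdot2^{-k_Q}$. Thus \eqref{eq:radius} holds for $K_i^j$, with $k=k_Q$ and $r=40d$. The rest of that proof gives \eqref{eq:key} for the mixture, with $m=0$, $s=1$ and an extra loss of $\log(4/w_i)$. Now repeat the proof of Theorem~\ref{thm:time}(ii) with $\log(4/(\alpha w_i))$ in place of $b_k$.
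\end{proof}

\subsection{Proofs of Theorem~\ref{thm:kraft} and Proposition~\ref{prop:growthlower}}\label{app:kraft}

We use repeatedly that $\varphi(r+x)\le e^{-x/2}\varphi(r)$ for $r,x\ge0$.

\begin{proof}[Proof of (i)]
Take $w_k=\varphi(r_{\max(k,5)})/(6\alpha)$. These weights are nonincreasing and sum to at most one. For $k\ge5$ we have $b_k=r_k-\frac d2\log(1+r_k/d)+\log6$, so $B_k\le r_k+\frac32\log6$. Since $k_Q\le k$ on $\Qc_k$, Theorem~\ref{thm:time}(ii) applies.
\end{proof}

\begin{proof}[Proof of (ii)]
\emph{Step 1: a family of alternatives.} Under $P$, let $X$ equal $0$ with probability $1/2$, and each $j\in\{1,\dots,d\}$ with probability $1/(2d)$. Put $E^{(j)}=2d\,\one\{X=j\}$ for $j\ge1$. For $\theta\in\Theta:=(0,1/2]^d$ with coordinate average $\bar\theta$, let
\[
\lambda_0(\theta)=1-\bar\theta,\qquad\lambda_j(\theta)=(\theta_j+\bar\theta)/(2d).
\]
The density $dQ_\theta/dP=\lambda(\theta)^\top\bE$ equals $1+\theta_j$ at $j\ge1$ and $1-\bar\theta$ at $0$. It is at most $3/2$, so $\kappa_{Q_\theta}<3$. For the same reason, $\ell_\theta:=\ell^\star_{Q_\theta}=\mathrm{KL}(Q_\theta\|P)$ lies between $\chi^2_\theta/3$ and $\chi_\theta^2$, where $\chi^2_\theta=(\|\theta\|^2/d+\bar\theta^2)/2$ is the chi-squared divergence. The outcomes $j\ge1$ alone give \eqref{eq:curv} with $\gamma_\theta=1/(4d)$.

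For $k\ge5$ the cubes $\Theta_k:=(2^{1-k/2},2^{3/2-k/2}]^d\subset\Theta$ are disjoint and have volume at least $2^{-(k+1)d/2}$. On $\Theta_k$ we have $2^{-k}\le\ell_\theta\le\chi_\theta^2\le2^{3-k}$, so $Q_\theta\in\Qc_k$.

Take $\nu$ from Lemma~\ref{lem:lower}, and define
\[
\nu_k:=\int_{\Theta_k}\nu,\qquad p_k:=\sum_{i\ge1}P(\tau=i)\min(i2^{-k},2^k/i).
\]
Then $\sum_k\nu_k\le\alpha$ and $\sum_kp_k\le3\alpha$. Fix $k$ with $R_k:=R_k(\tau)<\infty$. Put $r:=R_k+C_0d$, where $C_0\ge100$ is at least the constant in Lemma~\ref{lem:lower}. It suffices to prove
\begin{equation}\label{eq:claim}
\varphi\bigl(r/(1-\alpha)\bigr)\le p_k+e^{Cd}\nu_k.
\end{equation}
Indeed, we can then sum over $k$ and absorb the factor $3+e^{Cd}$ into the argument of $\varphi$. If $p_k\ge e^{-r/2}$, then \eqref{eq:claim} is immediate. So assume that $p_k<e^{-r/2}$.

\emph{Step 2: the test rarely stops early.} Let $t=\lfloor2^k/r^2\rfloor$, $n=\lceil r2^k/32\rceil$ and $\theta\in\Theta_k$. Pinsker's inequality gives $Q_\theta(\tau\le t)\le\alpha+2/r$. By the definition of $p_k$, $P(t<\tau<n)\le r^2p_k$. The Cauchy--Schwarz inequality then gives
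\[
Q_\theta(t<\tau<n)\le\bigl(r^2p_k(1+\chi_\theta^2)^{n-1}\bigr)^{1/2}\le re^{-r/8}\le1/r.
\]
Hence $Q_\theta(\tau\ge n)\ge1-\alpha-3/r\ge1/4$.

\emph{Step 3: conclusion.} Choose $\theta\in\Theta_k$ with $\nu(\theta)\le\nu_k/\vol(\Theta_k)$. The bracket in \eqref{eq:lower}, call it $x$, satisfies
\[
b+x\ge\log\frac1{\nu_k}+\frac d2\log\frac r{256d}.
\]
Taking expectations in \eqref{eq:lower} and using Wald's identity gives $b+Q_\theta(\tau\ge n)x\le r$. If $x\ge0$, it follows that $x\le4r$, and then that $b+(1-\alpha)x\le r+12$. If $x<0$, then $b+x\le b\le R_k$ by the first-order lower bound. In both cases $b+x\le r/(1-\alpha)+24$. As $1+r/((1-\alpha)d)\le3r/d$, we conclude that $\varphi(r/(1-\alpha))\le e^{24}\,768^{d/2}\nu_k$. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of (iii)]
The test retires old components of $W$ and spends their unused error probability on random rejections.

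\emph{Step 1: construction.} Let $t_{-2}=t_{-1}=0$, $t_0=d\lceil8/\alpha\rceil^2$, and $t_j=t_{j-1}^2$ for $j\ge1$. For $j\ge0$ put $\mathcal A_j:=\{k:t_{j-2}\le m_k<t_j\}$, so that each $k$ lies in two of these sets. Define
\[
\beta_j:=\frac\alpha4\sum_{k\in\mathcal A_j}w_k,\qquad\alpha_j:=\alpha-\sum_{i>j}\beta_i-\sum_{i\ge j}t_i^{-1/2}.
\]
Then $\alpha_0\ge\beta_0$ and $\alpha_j=\alpha_{j-1}+\beta_j+t_{j-1}^{-1/2}\le\alpha$.

At times $n\in(t_{j-1},t_j]$, reject if $\sum_{k\in\mathcal A_j}w_kW_n^{(k)}\ge4/\alpha$. At time $t_j$, for $j\ge1$, also split the data into $t_{j-1}$ blocks of length $t_{j-1}$. Run the test, as defined up to time $t_{j-1}$, on each block with independent randomization; the first block is the actual run. Let $\hat p$ be the fraction of blocks that reject. If the first block did not reject, reject now with probability $(\alpha_{j-1}-\hat p)^+/(1-\hat p)$.

\emph{Step 2: the level.} Consider the event that $\tau\le t_{j-1}$ or this random rejection occurs. By exchangeability of the blocks, its probability is $\EE[\max(\hat p,\alpha_{j-1})]$ under any i.i.d.\ law. In particular,
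\begin{equation}\label{eq:spent}
Q(\tau\le t_j)\ge\alpha_{j-1}\quad\text{for every }Q\text{ and }j\ge1.
\end{equation}
Under $P\in\Pc$, Ville's inequality bounds the probability of a threshold crossing in $(t_{j-1},t_j]$ by $\beta_j$. Also $\EE_P|\hat p-P(\tau\le t_{j-1})|\le t_{j-1}^{-1/2}$. By induction $P(\tau\le t_j)\le\alpha_j$, so $\tau$ is $\alpha$-correct.

\emph{Step 3: the main term.} Let $Q$ have $\kappa_Q\le3$, so that $\ell:=\ls\le\kappa_Q\le3$. Put $k=k_Q$, and define $j\ge0$ by $m_k\in[t_{j-1},t_j)$. If $j\ge4$, every index in $\bigcup_{i\ge j-1}\mathcal A_i$ is at least $2^{j-3}$. The standard weights of these indices sum to at most $1/(j-3)$. So \eqref{eq:spent} gives
\[
Q(\tau>m_k)\le1-\alpha+C\alpha/(j+1),
\]
and this is trivial for $j\le3$. From $2^k\le2t_j$ we get $B_k\le C(b+j+d)$. Since $\alpha b\le1$, it follows that $Q(\tau>m_k)B_k\le(1-\alpha)B_k+Cd$.

Take $\sigma_0$ and $\sigma_N$ from the proof of Theorem~\ref{thm:time}(ii) at level $\alpha/4$. Component $k$ is in use throughout $(m_k,t_{j+1}]$. Hence
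\[
\min(\tau,t_{j+1})\le m_k+\one\{\tau>m_k\}(\sigma_0-m_k)+(\sigma_N-\sigma_0).
\]
The indicator is independent of $\sigma_0$. The estimates in that proof therefore give
\[
\ell\,\EE_Q[\min(\tau,t_{j+1})]\le(1-\alpha)B_k+Cd.
\]

\emph{Step 4: the tail.} Taking expectations in
\[
e^{-L_1/5}\le1-\tfrac15L_1+\tfrac1{25}\bigl(\tfrac12(L_1^+)^2+e^{-L_1}-1+L_1\bigr)
\]
gives $\EE_Q[e^{-L_1/5}]\le1-\ell/10$. Thus $Q(S_n\le n\ell/4)\le e^{-n\ell/20}$.

Let $n\in(t_i,t_{i+1}]$ with $i\ge j+1$, and let $k'$ be the least index with $m_{k'}\ge t_{i-1}$. Then $k'\in\mathcal A_{i+1}$, $k'>k$ and $m_{k'}\le3t_{i-1}\le n/2$. Apply \eqref{eq:key} to component $k'$ with $a=16$. Outside an event of probability $e^{-n\ell/40}$, the event $\tau>n$ implies
\[
n\ell/16\le\log\frac4{\alpha w_{k'}}+86d+11\zeta_\infty\le C(d+\log n)+11\zeta_\infty.
\]
Moreover $n\ell\ge nd/(m_k+d)\ge d\sqrt n/2$. Therefore $\sum_{n\ge t_{j+1}}Q(\tau>n)\le C$. Together with Step 3 and $\ell\le3$, this gives $\ell\,\EE_Q[\tau]\le(1-\alpha)\bar r_{k_Q}+Cd$. The sequence $\bar r_k$ is nondecreasing, so (iii) follows.
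\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growthlower}]
Use the family from the proof of (ii), now with $\nu(\theta):=\EE_P[W'_nq_n(\theta)]$. Then $\sum_k\nu_k\le1$, where $\nu_k:=\int_{\Theta_k}\nu$. By Jensen's inequality,
\[
\EE_\theta[\log W'_n+\log q_n(\theta)-S_n]\le\log\nu(\theta).
\]
Choose $\theta\in\Theta_k$ with $\nu(\theta)\le\nu_k/\vol(\Theta_k)$ and apply \eqref{eq:posterior}. This gives $g_k\ge\log(1/\nu_k)+\frac d2\log(n2^{-k}/d)-Cd$. Exponentiate and sum over $k$.
\end{proof}

\end{document}
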